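\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Short cycle covers of cubic graphs and of general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sX}{\mathsf{X}}
\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
We show that the edges of a bridgeless cubic graph with $m$ edges can be covered by three cycles of total length at most $14/9\cdot m\approx 1.556m$. The best previous bound was $212/135\cdot m\approx1.570m$. With no restriction on the degrees, we cover every bridgeless graph by four cycles of total length at most $(5/3-1/14000)\cdot m$. This lowers the constant $5/3$ of Bermond, Jackson, and Jaeger (1983) and Alon and Tarsi (1985).
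\end{abstract}

\section{Introduction}

Graphs may have loops and parallel edges. By a \emph{cycle} we mean a graph with all degrees even, and by a \emph{circuit} a connected $2$-regular graph. A \emph{cycle cover} of $G$ is a family of cycles of $G$ whose union contains all edges. Its \emph{length} is the total number of edges in its members, counted with multiplicity. A cycle cover exists exactly when $G$ is bridgeless. The central problem about its length is due to Alon and Tarsi \cite{AT} and to Jaeger.

\begin{conjecture}[Short Cycle Cover Conjecture]\label{sccc}
A bridgeless graph with $m$ edges can be covered by cycles of total length at most $7/5\cdot m$.
\end{conjecture}

Equality holds for the Petersen graph. Conjecture~\ref{sccc} implies the Cycle Double Cover Conjecture \cite{JT}. The latter was proved by OpenAI in 2026 (see \cite{oum}); we do not use that result.

For arbitrary bridgeless graphs the bound $5/3\cdot m$ was established in \cite{BJJ} and \cite{AT}. Fan \cite{fan} and Kompi\v{s}ov\'a and Luko\v{t}ka \cite{KL} improved it for graphs with a limited proportion of vertices of degree two. Song and Zhu \cite{SZ} obtained $29/18\cdot m+n_2/18$, where $n_2$ is the number of such vertices, and deduced the general bound $5/3\cdot m-(\log_2 m)/42$. To our knowledge, the constant $5/3$ itself has not been lowered before.

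For cubic graphs, the constant $34/21$ of Kaiser et al.\ \cite{kaiser} was reduced to $29/18$ by Fan \cite{fan}, to $8/5$ by Candr\'akov\'a and Luko\v{t}ka \cite{CL}, and to $212/135\approx1.570$ by Luko\v{t}ka \cite{luk}, who also obtained $47/30\approx1.567$ for cyclically $4$-edge-connected graphs. The constant $14/9$ was known under additional hypotheses: for cubic graphs with no $5$-circuits \cite{CL}, and for those satisfying the Fan--Raspaud Conjecture, that is, having three perfect matchings with empty intersection (\cite{FR}, see also \cite{steffen}). We remove these hypotheses.

\begin{theorem}\label{thm:cubic}
Every bridgeless cubic graph with $m$ edges can be covered by three cycles of total length at most $14/9\cdot m\approx1.556m$.
\end{theorem}

\noindent The proof is short. We feed the main estimate of \cite{luk} with a better $2$-factor, which we obtain from a theorem of Kardo\v{s}, M\'a\v{c}ajov\'a, and Zerafa \cite{KMZ}.

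Most of the paper is devoted to dropping the assumption on the degrees. Subdividing edges amounts to weighting them, so we work with weights. The \emph{weight} of a cover is the sum of the weights of its cycles.

\begin{theorem}\label{thm:general}
Let $G$ be a bridgeless graph with non-negative edge weights of total $m$. Then $G$ can be covered by four cycles of total weight at most $(5/3-1/14000)\cdot m$.
\end{theorem}

\noindent Both theorems fall short of Conjecture~\ref{sccc}, and we have not optimised the constant in Theorem~\ref{thm:general}.

As in \cite{kaiser,fan,luk}, we start from a $2$-factor of a cubic graph and a $(\Z_2\times\Z_2)$-flow that is non-zero outside it. The usual cover uses the zeroes of the flow three times. With a fourth cycle, the zeroes can be replaced by any $T$-join in a certain $4$-regular graph, and a cheaper $T$-join exists once enough $4$-edge-cuts are not $T$-cuts. Saving on a $T$-join in this way, along a hierarchy of minimum cuts, is an idea from the travelling salesman problem; see Karlin, Klein, and Oveis Gharan \cite{KKO}. To control the parities of the cuts we use a variant of the balancing lemma from Ulyanov's proof of Sabidussi's conjecture \cite{uly}, where four-colourings of the kind used here are also turned into cycles.

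\medskip

Section~2 contains the lemmas that modify flows. Section~3 describes the $4$-edge-cuts. In Section~4 we construct a flow for which many edges avoid all odd $4$-edge-cuts, and in Section~5 we turn it into a cover. In Section~6 we choose the $2$-factors and prove both theorems. The proof of Theorem~\ref{thm:cubic} does not depend on Sections~2--5.

\section{Colourings and their modifications}

For a vertex set $W$, let $\partial W$ be the set of edges with exactly one end in $W$, and let $d(W)=|\partial W|$. A \emph{link} is an edge that is not a loop. A one-vertex graph counts as $4$-edge-connected. Flows take values in $\Gamma=\Z_2\times\Z_2$. Let $\omega(x,y)=x_1y_2+x_2y_1$; this equals $1$ exactly when $x$ and $y$ are distinct and non-zero. The first lemma goes back to Jaeger \cite{jaeger}.

\begin{lemma}\label{trees}
If $H$ has two edge-disjoint spanning trees and $\beta:V(H)\to\Gamma$ has sum zero, then there is $x:E(H)\to\Gamma-\{0\}$ whose sum over $\partial\{v\}$ is $\beta(v)$ for each vertex $v$.
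\end{lemma}
\begin{proof}
For $i=1,2$, set the $i$-th coordinate to $1$ outside the $i$-th tree, and use the edges of that tree to obtain the required sums in this coordinate.
\end{proof}

For $\phi_0=0$ the next lemma is the balancing lemma of \cite{uly}.

\begin{lemma}\label{balance}
Let $B$ be a bilinear form on a binary vector space $\Phi$, with $B(\phi,\phi)=0$ for all $\phi$. Let $\phi_0\in\Phi$ and let $\psi_1,\dots,\psi_n:\Gamma\to\Phi$ be linear. There are non-zero $z_1,\dots,z_n\in\Gamma$ such that $\phi=\phi_0+\sum_k\psi_k(z_k)$ satisfies $B(\psi_i(z_i),\phi)=0$ for all $i$.
\end{lemma}
\begin{proof}
The form $B$ is symmetric. Modulo $2$, the number of solutions is
$$
\sum_{z_1,\dots,z_n\ne0}\ \prod_{i=1}^n\Bigl(1+B(\psi_i(z_i),\phi_0)+\sum_{k\ne i}B(\psi_i(z_i),\psi_k(z_k))\Bigr).
$$
The terms of the expanded product correspond to partial functions $f$ from $\{1,\dots,n\}$ to $\{0,\dots,n\}$ without fixed points. A linear function sums to zero over $\Gamma-\{0\}$. Hence a term contributes zero if some $z_i$ occurs in exactly one of its factors. In the remaining terms the domain of $f$ lies in its image, so $f$ permutes its domain.

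The terms of $f$ and $f^{-1}$ are equal, so we need only consider involutions. A transposition $(i\,k)$ gives the factor $B(\psi_i(z_i),\psi_k(z_k))^2=B(\psi_i(z_i),\psi_k(z_k))$, and $z_i$ occurs nowhere else, so the contribution is again zero. Only the empty function is left, and it contributes $3^n$, which is odd.
\end{proof}

A \emph{colouring} of a $4$-regular graph $K$ is a flow on $K$, with $0$ allowed as a colour. A \emph{pairing} of four edges is a partition into two pairs. Four edges whose colours sum to zero are in one of five \emph{states}:
\begin{itemize}
\item $\sE$: all four colours are equal;
\item $\sP_\pi$, for one of the three pairings $\pi$: each pair of $\pi$ is monochromatic and the two pairs have different colours;
\item $\sO$: all four colours are different.
\end{itemize}
The state $\sO$ is \emph{odd} and the other four are \emph{even}. Two colourings of the four edges in the same state differ by a permutation of $\Gamma$. Every such permutation maps colourings of $K$ to colourings and preserves states.

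The state of a vertex is that of its four edges. Each colour class has odd degree precisely at the odd vertices, so the number of odd vertices is even. A vertex set $W$ is \emph{odd} or \emph{even} according to the number of odd vertices in it. If $d(W)=4$, then $W$ is odd exactly when $\partial W$ is in state $\sO$.

A \emph{marked graph} is a loopless $4$-regular graph in which every vertex has a \emph{list} of states and is of one of two types.
\begin{itemize}
\item A \emph{hard} vertex has a distinguished pairing $\tau$, its \emph{transition}. Its list consists of all states except $\sE$ and $\sP_\tau$.
\item The list of a \emph{free} vertex consists of three or four even states.
\end{itemize}
A colouring is \emph{admissible} if the state of each vertex is in its list. To \emph{split} a vertex along a pairing is to replace it by two vertices of degree two, one for each pair. Split all hard vertices of $K$ along their transitions. The \emph{touch graph} $H(K)$ has the resulting components as its vertices. Its edges are the hard vertices of $K$, each joining the components that contain its two halves.

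\medskip

The next two lemmas share the following preparation. Write $H=H(K)$. In a connected graph with even degrees, a vertex of degree four can be split along at least two pairings without losing connectivity: take an Euler tour, and also the tour obtained by reversing the part between its two visits of the vertex. After splitting the hard vertices, we split the free vertices one by one, keeping each component connected.
\begin{itemize}
\item If the list of $v$ contains $\sE$, it also contains two states $\sP_\pi$, so we can split along a pairing $\pi$ with $\sP_\pi$ in the list. From now on we only consider colourings in which both pairs of $\pi$ are monochromatic.
\item Otherwise the list contains all three states $\sP_\pi$. We regard $v$ as hard, with the pairing used as its transition. It becomes a new loop of $H$. Both lemmas make all loops even, so $v$ will get a state from its original list.
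\end{itemize}
Now every component is a circuit. Let $\Phi$ be the binary vector space of the colourings under consideration.

For $v\in E(H)$ and $\phi\in\Phi$, let $x_v(\phi)$ be the sum of the colours in either pair of the transition of $v$. Fix one edge in each pair and let $y_v(\phi)$ be the sum of their colours. The state of $v$ is in its list exactly when $x_v\neq0$, and it is odd exactly when $\omega(x_v,y_v)=1$.

By walking around the circuits we see that $\phi\mapsto(x_v(\phi))_v$ maps $\Phi$ onto the flows of $H$. In the same way, for each cycle $Q$ of $H$ there is a $\{0,1\}$-valued function $\chi_Q$ on $E(K)$ such that, for $z\in\Gamma$, the colouring $z\chi_Q\in\Phi$ has $x_v=z$ on $Q$ and $x_v=0$ elsewhere. A \emph{translation} adds a constant $t_C$ to the colours on each circuit $C$. It preserves all $x_v$, and adds $t_C+t_{C'}$ to $y_v$ if $v$ joins $C$ and $C'$. Put
$$
B(\phi,\psi)=\sum_{v\in E(H)}\omega\bigl(x_v(\phi),y_v(\psi)\bigr).
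$$
Since the number of odd vertices is even, $B(\phi,\phi)=0$. Thus $B$ is symmetric, and it is unchanged by a translation of either argument.

A set of vertices of $K$ is \emph{met} by a colouring if all its members are even.

\begin{lemma}\label{random}
Let $K$ be a marked graph and $x$ a nowhere-zero flow on $H=H(K)$. Let $\mathcal Z$ be a family, with non-negative weights, of sets of at most two links of $H$, whose two-element members are pairwise disjoint. Optionally, let $r$ be a link outside these sets such that, for each $Z\in\mathcal Z$,
\begin{itemize}
\item $Z$ does not consist of two links parallel to $r$, and
\item $x$ is not constant on any circuit through $r$ contained in $Z\cup\{r\}$.
\end{itemize}
Then some admissible colouring makes $r$ and all loops of $H$ even, and meets members of $\mathcal Z$ carrying at least $1/4$ of the weight.
\end{lemma}
\begin{proof}
A \emph{group} is either a single loop, or a member of $\mathcal Z$ formed by two parallel links with the same value of $x$. The groups are disjoint cycles of $H$. Let $\phi_0$ correspond to the flow that is zero on the groups and equals $x$ elsewhere. Apply Lemma~\ref{balance} with $\psi_Q(z)=z\chi_Q$ for all groups $Q$. The resulting colouring $\phi$ is admissible. Each group is an even set, since $\sum_{v\in Q}\omega(x_v,y_v)=B(\psi_Q(z_Q),\phi)=0$. No link parallel to $r$ is in a group, so the hypotheses on $r$ still hold for the flow of $\phi$.

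A translation $t$ keeps the loops even. It changes the parity of a link $v=CC'$ by the non-zero linear functional $\omega(x_v,t_C+t_{C'})$. The functionals of a set of links sum to zero exactly when the flow restricted to this set is itself a flow. By the hypotheses, no subset of $Z\cup\{r\}$ containing $r$ has this property. Hence the functionals of $Z\cup\{r\}$ are independent, unless $Z$ is a group. In that case the two links of $Z$ always have the same parity, and their common functional is independent of that of $r$.

Choose $t$ uniformly among the translations making $r$ even, or among all translations if there is no $r$. Each $Z$ is then met with probability at least $1/4$.
\end{proof}

\begin{lemma}\label{parallel}
Let $K$ be a marked graph such that $H=H(K)$ has a nowhere-zero flow, and let $p,q$ be two parallel links of $H$. Some admissible colouring makes even all loops and all links parallel to $p$, except possibly $p$ and $q$.
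\end{lemma}
\begin{proof}
Let $p,q$ join $a$ and $b$, and let $N$ be the set of the other links joining $a$ and $b$. Take a nowhere-zero flow and change it to zero on $N$ and on the loops. Give $p$ a value $(\alpha,1)$ and $q$ a value $(1,\beta)$ so that the total between $a$ and $b$ is restored. Let $\phi_0$ correspond to this flow. Put $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,1)$. Apply Lemma~\ref{balance} with $\psi_v(z)=z\chi_{\{v\}}$ for loops $v$, and with
$$
\psi_v(\lambda\varepsilon_1+\mu\varepsilon_2)=\lambda\varepsilon_1\chi_{\{v,p\}}+\mu\varepsilon_2\chi_{\{v,q\}}\qquad\text{for }v\in N.
$$
In the resulting colouring $\phi$ we have $x_v=z_v\ne0$ on $N$ and on the loops. The second coordinate of $x_p$ and the first coordinate of $x_q$ are still $1$. So $\phi$ is admissible, and its loops are even.

Translate the circuit $a$ so that $\omega(\varepsilon_1,y_p)=\omega(\varepsilon_2,y_q)=0$. For $v\in N$ with $z_v=(\lambda,\mu)$ we then have
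$$
0=B(\psi_v(z_v),\phi)=\omega(x_v,y_v)+\lambda\,\omega(\varepsilon_1,y_p)+\mu\,\omega(\varepsilon_2,y_q)=\omega(x_v,y_v).\qedhere
$$
\end{proof}

\section{Tight sets}

In Sections~3 and~4, $K$ is a marked graph with vertex set $V$ such that both $K$ and $H(K)$ are $4$-edge-connected. All cuts of $K$ have even size. Fix a vertex $r_0$. A set $W\subseteq V-r_0$ is \emph{tight} if $d(W)=4$.

While more than two vertices remain, we choose an inclusion-minimal tight set $S$ with $|S|\ge2$ and contract it to a vertex $s$, deleting the edges inside $S$. Such a set exists, because $V-r_0$ is tight. We call $S$ a \emph{digon} if $|S|=2$, and a \emph{piece} otherwise.

In a digon $S=\{u,v\}$, exactly two edges $g_1,g_2$ join $u$ and $v$. Let $e_1,e_2$ be the other edges at $u$, and $f_1,f_2$ those at $v$. A vertex of the digon is \emph{turning} if it is hard and its transition pairs $g_1$ with $g_2$. If both were turning, $\{g_1,g_2\}$ would be a vertex of degree two of the touch graph, which is impossible. If one is turning, we make $s$ hard with transition $\{e_1e_2,f_1f_2\}$. For all other digons, and for all pieces, we make $s$ free.

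In the turning case the touch graph changes at most by losing a loop. In the other cases it changes by identifying all components that contain an edge incident with $S$, and deleting loops. Thus both graphs stay $4$-edge-connected. The types and transitions do not depend on the lists of the free vertices. We therefore fix the whole sequence of contractions now and choose those lists later.

\begin{lemma}\label{digon}
Let $S=\{u,v\}$ be a digon. Whatever the lists of $u$ and $v$, the vertex $s$ can be given a list of its type with the following property. Each colouring of $\partial S$ whose state is in this list extends to $g_1,g_2$ admissibly at $u$ and $v$, so that $u$ and $v$ are even whenever $s$ is even.
\end{lemma}
\begin{proof}
At each of $u$, $v$, $s$ we see two of the ordered pairs $(e_1,e_2)$, $(g_1,g_2)$, $(f_1,f_2)$. These three pairs have the same colour sum $t$. If $t=0$, the state is $\sE$, or the state $\sU$ in which the two pairs have different colours. If $t\neq0$, the state is $\sO$, or $\sI$ (the two ordered pairs are coloured alike), or $\sX$ (they are coloured in opposite orders). The list of a vertex that is not turning contains one of $\sI,\sX$ and one of $\sE,\sU$. If it does not contain both $\sI$ and $\sX$, then it contains $\sU$.

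Suppose that $u$ is turning. The lists of $u$ and $s$ are both $\{\sI,\sX,\sO\}$, so $t\ne0$. Colour $g_1,g_2$ so that $v$ is in an allowed state $\sI$ or $\sX$. Then $u$ is in an allowed state and has the parity of $s$.

Suppose that neither vertex is turning. Let the list of $s$ consist of the states that extend with $u$ and $v$ in allowed even states. It contains one of $\sI,\sX$ and one of $\sE,\sU$. If $u$ or $v$ allows both $\sI$ and $\sX$, then so does $s$. Otherwise both allow $\sU$. Then $s$ allows $\sE$ and $\sU$, since we may give $g_1,g_2$ a colour that is absent from $\partial S$. In either case the list has at least three states.
\end{proof}

Let $S$ be a piece, viewed in the graph in which it is contracted. Keep the edges incident with $S$, leave the four edges of $\partial S$ dangling, and split the hard vertices of $S$. Let $H_S$ be the graph on the resulting components whose edges are the hard vertices of $S$. Every component contains an even number of dangling edges. Hence either two components $a\ne b$ contain two each, which defines a pairing $\tau_S$ of $\partial S$, or one component $a=b$ contains all four. The links of $H_S$ joining $a$ and $b$ are the \emph{rungs} of $S$.

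\begin{lemma}\label{piece}
Let $S$ be a piece.
\begin{enumerate}
\item Each vertex of $S$ has at most one edge in $\partial S$ and at least three distinct neighbours in $S$.
\item The graph $H_S$ has two edge-disjoint spanning trees.
\item If $a\ne b$ and a link $u$ incident with $a$ is in no $2$-edge-cut of $H_S$ separating $a$ from $b$, then $H_S-u$ has two edge-disjoint spanning trees.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ had two edges in $\partial S$, then $S-v$ would be tight. If two vertices of $S$ were joined by two edges, they would form a tight set. Both contradict minimality. This proves the first statement, and shows that $|S|\ge4$.

Identifying $a$ and $b$ in $H_S$ gives a $4$-edge-connected graph. Indeed, up to loops, this graph arises from the touch graph by identifying all components that contain an edge with an end outside $S$.

We claim that every cut of $H_S$ separating $a$ from $b$ has at least two edges. Suppose that such a cut has at most one edge $u$. Let $S_a$ and $S_b$ consist of the vertices of $S$ whose four edges all lie on the side of $a$ and of $b$, respectively. Both are proper subsets of $S$. The set $\partial S_a$ contains only the two dangling edges of $a$ and at most two edges at $u$. So $|S_a|\le1$ by minimality, and likewise $|S_b|\le1$. This gives $|S|\le3$, a contradiction.

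By the theorem of Nash-Williams and Tutte \cite{NW,tutte}, two edge-disjoint spanning trees exist if every partition of the vertices into $j\ge2$ parts has at least $2j-2$ crossing edges. If $a$ and $b$ are in the same part, there are at least $2j$. Otherwise their two parts send out at least two edges each, and the other parts at least four each, which gives $2j-2$. If moreover the link $u$ of the third statement is crossing, the part of $a$ sends out at least three edges. Then at least $\lceil(4j-3)/2\rceil=2j-1$ edges cross.
\end{proof}

View the contracted sets as subsets of $V$. With the singletons of $V-r_0$ they form a laminar family $\cL$, in which the \emph{children} of a contracted set are its vertices at the time of its contraction. An \emph{atom} is a singleton or a piece. A \emph{cluster} is a child of a piece, or the set $V-r_0$. The cluster \emph{of} a member of $\cL$ is the smallest cluster containing it. Thus each cluster is partitioned into its atoms, and is built from them by zero or more digon contractions.

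\begin{lemma}\label{tight}
Every tight set is a union of atoms of one cluster.
\end{lemma}
\begin{proof}
We use induction on the number of contractions; the case $|V|=2$ is trivial. Let $S$ be contracted first, and let $W$ be tight. If $W$ contains $S$ or is disjoint from it, we apply the induction hypothesis to $K/S$. If $W\subsetneq S$, then $W$ is a singleton.

Otherwise $W$ and $S$ cross. We have
$$
d(W\cap S)+d(W\cup S)\le8\quad\text{and}\quad d(S-W)+d(W-S)\le8.
$$
So all four sets are tight, and equality on the left means that no edge joins $S-W$ to $W-S$. By minimality, $S\cap W=\{u\}$ and $S-W=\{v\}$. Hence $S$ is a digon and two edges at $v$ leave $W\cup S$.

In $K/S$, the set $W\cup S$ is a union of atoms of one cluster. If the one containing $s$ were a piece, then one of its children would have two edges leaving it, contrary to Lemma~\ref{piece}. So this atom is $\{s\}$. In $K$ it is replaced by the atoms $\{u\}$ and $\{v\}$ of the same cluster, and the statement follows for $W=(W\cup S)-v$.
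\end{proof}

An edge of $K$ is \emph{exceptional} if it joins two rungs of a piece that has at most three rungs. All other edges are \emph{ordinary}.

\begin{lemma}\label{ordinary}
Every $4$-edge-cut of $K$ contains an ordinary edge.
\end{lemma}
\begin{proof}
Write the cut as $\partial W$, where $W$ is a union of atoms of a cluster $Q$. If $W\ne Q$, the cut contains an edge between two atoms of $Q$. This edge joins the two children of a digon, so it is ordinary. The edges at $r_0$ are ordinary as well. Finally, if $W$ is a child of a piece, it is adjacent to three other children, and at most two of these edges are exceptional.
\end{proof}

\section{Finding the colouring}

The following lemma provides the lists for the contracted pieces.

\begin{lemma}\label{key}
Let $S$ be a piece whose vertices have been given lists. Consider a family of one- and two-element sets of vertices of $S$, called \emph{targets}, with non-negative weights. Assume that the two-element targets are pairwise disjoint, and that none consists of two rungs unless $S$ has at least four rungs.

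Then for at least three of the four even states there is a colouring of the edges incident with $S$ that has this state on $\partial S$, is admissible on $S$, and meets targets carrying at least $1/18$ of the weight.
\end{lemma}
\begin{proof}
It suffices to show that among any two even states at least one works. We close $S$ up to a marked graph $K^\circ$ as follows. For the states $\sE$ and $\sP_\pi$, join the dangling edges in pairs according to $\pi$. For the states $\sP_{\pi'}$ and $\sP_{\pi''}$, attach them to a new hard vertex $r$ whose transition is the third pairing $\pi$. An admissible colouring of $K^\circ$, with $r$ even if it is present, gives one of the two states on $\partial S$.

The graph $H^\circ=H(K^\circ)$ arises from $H_S$ by possibly identifying $a$ with $b$ and possibly adding the edge $r$. By Lemmas~\ref{trees} and~\ref{piece}, it has a nowhere-zero flow. All colourings below make the free vertices and the loops even, so we replace each target by the set of links of $H^\circ$ in it. If $r$ is absent or is a loop, Lemma~\ref{random} finishes the proof.

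Assume that $r$ is a link. Then $a\neq b$, $\pi=\tau_S$, and $H^\circ$ is $H_S$ with the edge $r=ab$ added. Let $\mu_1$ be the weight of the targets consisting of two rungs, and $\mu_2$ the weight of the others. As $\max(\mu_1/6,\mu_2/12)\ge(\mu_1+\mu_2)/18$, it is enough to achieve $\mu_1/6$ and $\mu_2/12$ separately.

If $\mu_1>0$, there are at least four rungs. Choose two of them, $p$ and $q$, uniformly at random. A given pair of rungs avoids both with probability at least $1/6$. Lemma~\ref{parallel} makes $r$ and all rungs other than $p,q$ even, so we achieve $\mu_1/6$.

Now let $Z$ be one of the other targets. A circuit through $r$ in $Z\cup\{r\}$ is either a $2$-circuit or a triangle, and there is at most one. If it exists, call its edge at $a$ other than $r$ the \emph{key} of $Z$. Give each link $u$ of $H_S$ at $a$ the total weight of the targets with key $u$. We claim that $H^\circ$ has a nowhere-zero flow $x$ such that the links with $x_u\ne x_r$ carry at least a third of this weight.

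Suppose first that a single link $u$ carries at least a third. If $u$ is in a $2$-edge-cut of $H_S$ separating $a$ from $b$, then $u$ and $r$ lie in a $3$-edge-cut of $H^\circ$, and every nowhere-zero flow will do. Otherwise we give $u$ and $r$ different non-zero values and extend them by Lemmas~\ref{trees} and~\ref{piece}.

Suppose next that every link carries less than a third. Take any nowhere-zero flow $x$ and a non-zero $z\ne x_r$. Decompose the cycle formed by the edges with values $x_r$ and $z$ into circuits. On each circuit not containing $r$, exchange the two values with probability $1/2$. The circuit through $r$ contains only one other edge at $a$. The remaining links at $a$ carry at least two thirds of the weight, and each ends with a value different from $x_r$ with probability at least $1/2$. This proves the claim.

The targets that have no key, or have a key $u$ with $x_u\ne x_r$, weigh at least $\mu_2/3$. They satisfy the hypotheses of Lemma~\ref{random}, which achieves $\mu_2/12$.
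\end{proof}

Given a colouring of $K$, call an edge \emph{safe} if it lies in $\partial W$ for no odd set $W$ with $d(W)=4$.

\begin{lemma}\label{safe}
Let $w$ be a non-negative weighting of $E(K)$, and let $\nu$ be the weight of the ordinary edges. Then $K$ has an admissible colouring whose safe edges have weight at least $\nu/378$.
\end{lemma}
\begin{proof}
For an edge $e$ not incident with $r_0$, let $S(e)$ be the smallest member of $\cL$ containing both ends of $e$, and let $S_1(e),S_2(e)$ be its children containing these ends. For an edge at $r_0$, put $S_1(e)=\{r_0\}$ and $S_2(e)=V-r_0$. We associate with some edges a piece $D(e)$ and a target in it.
\begin{itemize}
\item If $S(e)$ is a piece, then $D(e)=S(e)$ and the target is $\{S_1(e),S_2(e)\}$.
\item If $S(e)$ is a digon whose cluster $Q$ is not $V-r_0$, then $D(e)$ is the parent of $Q$ and the target is $\{Q\}$.
\end{itemize}
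The other edges have no target.

Let $e$ be in conflict with the other edges of $\partial S_1(e)$, $\partial S_2(e)$, and $\partial D(e)$. Each edge gives rise to at most $3+3+4=10$ conflicts. Hence every subgraph of the conflict graph has a vertex of degree at most $20$, and the conflict graph is $21$-colourable. So there is a conflict-free set $J$ of ordinary edges with $w(J)\ge\nu/21$.

For each $D\in\cL$, the cut $\partial D$ contains at most one edge of $J$. Indeed, if $e,e'\in\partial D$, then $D\subseteq S_i(e)$ and $D\subseteq S_j(e')$ for some $i,j$. By laminarity we may assume $S_i(e)\subseteq S_j(e')$. Then $e'\in\partial S_i(e)$, which is a conflict.

We now give targets to every piece $D$.
\begin{itemize}
\item If $\partial D$ contains an edge of $J$, then $D$ gets a single target of weight $1$, consisting of the child of $D$ incident with this edge. By the choice of $J$, no $e\in J$ has $D(e)=D$ in this case.
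\item Otherwise $D$ gets the target of each $e\in J$ with $D(e)=D$, with weight $w(e)$.
\end{itemize}
The hypotheses of Lemma~\ref{key} hold, by the previous paragraph and because $J$ consists of ordinary edges.

Assign lists in the order of the contractions. For a digon use Lemma~\ref{digon}, and for a piece take the states provided by Lemma~\ref{key}. At the end two vertices remain, joined by four edges. Each of their lists contains at least two of the three states $\sP_\pi$, so we can colour these edges admissibly with an even state. Undo the contractions, extending the colouring by Lemmas~\ref{digon} and~\ref{key} and permuting colours as needed. The resulting admissible colouring of $K$ has the following properties.

\medskip

\noindent\emph{Property 1}: The cluster $V-r_0$ is even.

\noindent\emph{Property 2}: All atoms of an even cluster are even.

\noindent\emph{Property 3}: If $D$ is a piece and $e\in J\cap\partial D$, then the child of $D$ incident with $e$ is even.

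\noindent\emph{Property 4}: The edges of $J$ that have no target, or whose target is met, weigh at least $w(J)/18\ge\nu/378$.

\medskip

We show that each edge $e$ counted in Property~4 is safe. Let $e\in\partial W$ with $d(W)=4$. Complementary sets have the same parity, so we may assume $r_0\notin W$. By Lemma~\ref{tight}, $W$ is a union of atoms of a cluster $Q$. By Properties~1 and~2, it suffices to show that $Q$ is even when $Q\ne V-r_0$. Let $D$ be the parent of $Q$.

If both ends of $e$ are in $Q$, they are in different atoms of $Q$, and the target of $e$ is $\{Q\}$. If $e\in\partial Q$ and both ends of $e$ are in $D$, then $S(e)=D$ and $Q$ belongs to the target of $e$. In both cases $Q$ is even because the target is met. In the remaining case $e\in\partial Q\cap\partial D$, and $Q$ is even by Property~3.
\end{proof}

\section{The cover}

For a vertex set $T$ of even size, a \emph{$T$-join} is an edge set that has odd degree exactly at the vertices of $T$. We use the following theorem of Edmonds and Johnson \cite{EJ}. Let $w,\xi\ge0$ be functions on the edges of a connected graph, with $\xi(\partial W)\ge1$ whenever $|W\cap T|$ is odd. Then there is a $T$-join of weight at most $\sum_e w(e)\xi(e)$.

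\begin{lemma}\label{cover}
Let $G$ be a $3$-edge-connected cubic graph on at least four vertices with weights $w\ge0$. Let $M$ be a perfect matching containing no $3$-edge-cut, and $F$ the complementary $2$-factor. Then $G$ can be covered by four cycles of total weight at most
$$
2w(M)+\Bigl(\frac32-\frac1{9078}\Bigr)w(F).
$$
\end{lemma}
\begin{proof}
Let $K=G/M$. This graph is $4$-regular, and its cuts have even size at least three, so it is $4$-edge-connected and loopless. Make every vertex of $K$ hard, with the transition that pairs the edges sharing an end in $G$. Then $H(K)=G/F$, which is $4$-edge-connected by the assumption on $M$.

Take the colouring $\phi$ and the number $\nu$ from Lemma~\ref{safe}. Let $T$ be the set of odd vertices, and let $Y$ be a $T$-join of $K$ of minimum weight. We bound $w(Y)$ by two choices of $\xi$. Both are at least $1/6$ everywhere, so only cuts of size four need to be checked. First, take $1/6$ on safe edges and $1/4$ on the others. Second, take $1/6$ on exceptional edges and $1/2$ on ordinary ones, which is feasible by Lemma~\ref{ordinary}. We obtain
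$$
w(Y)\le\frac{w(F)}4-\frac{\nu}{4536}\qquad\text{and}\qquad w(Y)\le\frac{w(F)}6+\frac\nu3.
$$
Averaging these with coefficients $1512/1513$ and $1/1513$ eliminates $\nu$ and gives $w(Y)\le(1/4-1/18156)\,w(F)$.

For $c\in\Gamma$, the colour class $\phi^{-1}(c)$ is a $T$-join. Its symmetric difference with $Y$ is thus a cycle of $K$, which extends by edges of $M$ to a unique cycle $C_c$ of $G$. For $e\in F$, the set $A(e)=\{c:e\in C_c\}$ equals $\{\phi(e)\}$ if $e\notin Y$, and $\Gamma-\{\phi(e)\}$ if $e\in Y$.

Let an edge of $M$ meet the edges $e,e'$ of $F$ at one of its ends. It belongs to $C_c$ exactly when $c$ is in the symmetric difference of $A(e)$ and $A(e')$. This set is $\{\phi(e),\phi(e')\}$ or its complement, and it has two elements because $\phi$ is admissible. Hence the four cycles cover $G$, with total weight $2w(M)+w(F)+2w(Y)$.
\end{proof}

\section{Choosing the $2$-factor}

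Let $\C^N$ be the set of those $5$-circuits of a cubic graph that intersect no other $5$-circuit. The following estimate is Lemma~19 of Luko\v{t}ka \cite{luk}, in the numbering of the arXiv version. Both covers used in its proof consist of three cycles.

\begin{lemma}[\cite{luk}]\label{luk}
Let $G$ be a bridgeless cubic graph with $m$ edges, and let $F$ be a $2$-factor such that $G/F$ has no edge-cut of size one or three. If $F$ contains $k$ circuits from $\C^N$, then $G$ can be covered by three cycles of total length at most $14/9\cdot m+2/3\cdot k$.
\end{lemma}

In \cite{luk}, $k$ is bounded by averaging over the perfect matching polytope. We show that $k$ can be made zero. Kardo\v{s}, M\'a\v{c}ajov\'a, and Zerafa \cite{KMZ} proved the following for bridgeless cubic graphs, with parallel edges allowed. Given an edge $e$ and a spanning subgraph $R$ of minimum degree at least one, there is a perfect matching $M\ni e$ such that deleting the edges of $R$ and $M$ leaves a bipartite graph. We need to add a condition on $3$-edge-cuts, and do so by a reduction that also appears in their proof.

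\begin{lemma}\label{kmz}
Let $G$ be a bridgeless cubic graph, $e$ an edge, and $\C$ a family of pairwise disjoint odd circuits. There is a perfect matching that contains $e$, contains an edge of every circuit in $\C$, and contains exactly one edge of every $3$-edge-cut.
\end{lemma}
\begin{proof}
We use induction on the number of vertices and assume that $G$ is connected. If each $3$-edge-cut has a single vertex on one side, apply the theorem of \cite{KMZ} with $R$ formed by the edges outside the circuits of $\C$.

Otherwise let $d(X)=3$, where $X$ and its complement both have more than one vertex. Let $G_1$ and $G_2$ arise by contracting the complement of $X$ and the set $X$, respectively. These are smaller bridgeless cubic graphs, and we may assume that $e\in E(G_1)$. Each circuit of $\C$ avoiding $\partial X$ lies in one of them. At most one circuit $C\in\C$ meets $\partial X$. It gives a circuit in each of $G_1,G_2$, with lengths summing to $|C|+2$, and we keep only the odd one.

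Apply the induction hypothesis to $G_1$ and $e$, and then to $G_2$ and the edge of $\partial X$ used by the first matching. The union $M$ of the two matchings is a perfect matching of $G$. It contains $e$ and an edge of every circuit in $\C$.

Let $d(W)=3$. Both $|W|$ and $|X|$ are odd. Complementing $W$ if necessary, we may assume that $|W\cap X|$ is odd, and then so is $|W\cup X|$. The numbers $d(W\cap X)$ and $d(W\cup X)$ are odd, different from $1$, and have sum at most $6$. So both equal $3$, and no edge joins $W-X$ to $X-W$. The two cuts are $3$-edge-cuts of $G_1$ and $G_2$, respectively. Therefore
$$
|M\cap\partial W|+|M\cap\partial X|=|M\cap\partial(W\cap X)|+|M\cap\partial(W\cup X)|=2,
$$
which gives $|M\cap\partial W|=1$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The circuits of $\C^N$ are odd and pairwise disjoint. Let $M$ be given by Lemma~\ref{kmz} for $\C=\C^N$, and let $F$ be the complementary $2$-factor. Every cut of $G/F$ is a cut of $G$ contained in $M$, so its size is neither one nor three. No circuit of $\C^N$ is contained in $F$. Lemma~\ref{luk} applies with $k=0$.
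\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on the number of edges. Covers of the blocks of $G$ combine into a cover by four cycles, and a loop can be covered once. If $\{e,f\}$ is a $2$-edge-cut, contract $f$ and add its weight to $e$. Each cycle of the smaller graph lifts to a cycle of $G$ of the same weight, which contains $f$ exactly when it contains $e$. So we may assume that $G$ is loopless and $3$-edge-connected, and has no cut vertex.

Replace every vertex by a circuit of edges of weight zero, with one vertex for each incident edge. The new graph is cubic, and its cycle covers project to covers of $G$ of the same weight. It is also $3$-edge-connected. A cut dividing none of the new circuits is a cut of $G$, and a cut dividing two of them has at least four edges. A cut dividing exactly one contains two of its edges, and also an edge of $G$, because $G$ has no cut vertex. Thus we may assume that $G$ is cubic and $3$-edge-connected, with at least six vertices.

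By Edmonds' theorem \cite{edmonds}, the vector $(1/3,\dots,1/3)$ is a convex combination of perfect matchings of $G$. Every perfect matching meets every $3$-edge-cut, and the vector has sum $1$ on each such cut. Hence each matching in the combination meets each $3$-edge-cut exactly once. One of these matchings has weight at most $m/3$. For this matching, Lemma~\ref{cover} gives a cover of weight at most
$$
\frac23\,m+\Bigl(\frac32-\frac1{9078}\Bigr)\cdot\frac23\,m=\Bigl(\frac53-\frac1{13617}\Bigr)m\le\Bigl(\frac53-\frac1{14000}\Bigr)m.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon, M. Tarsi: Covering multigraphs by simple circuits, SIAM J. Algebraic Discrete Methods 6 (1985), 345--350.

\bibitem{BJJ} J. C. Bermond, B. Jackson, F. Jaeger: Shortest coverings of graphs with cycles, J. Combin. Theory Ser. B 35 (1983), 297--308.

\bibitem{CL} B. Candr\'akov\'a, R. Luko\v{t}ka: Short cycle covers on cubic graphs by choosing a $2$-factor, SIAM J. Discrete Math. 30 (2016), 2086--2106.

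\bibitem{edmonds} J. Edmonds: Maximum matching and a polyhedron with $0,1$-vertices, J. Res. Nat. Bur. Standards Sect. B 69B (1965), 125--130.

\bibitem{EJ} J. Edmonds, E. L. Johnson: Matching, Euler tours and the Chinese postman, Math. Programming 5 (1973), 88--124.

\bibitem{fan} G. Fan: Integer $4$-flows and cycle covers, Combinatorica 37 (2017), 1097--1112.

\bibitem{FR} G. Fan, A. Raspaud: Fulkerson's conjecture and circuit covers, J. Combin. Theory Ser. B 61 (1994), 133--138.

\bibitem{jaeger} F. Jaeger: Flows and generalized coloring theorems in graphs, J. Combin. Theory Ser. B 26 (1979), 205--216.

\bibitem{JT} U. Jamshy, M. Tarsi: Short cycle covers and the cycle double cover conjecture, J. Combin. Theory Ser. B 56 (1992), 197--204.

\bibitem{kaiser} T. Kaiser, D. Kr\'al', B. Lidick\'y, P. Nejedl\'y, R. \v{S}\'amal: Short cycle covers of graphs with minimum degree three, SIAM J. Discrete Math. 24 (2010), 330--355.

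\bibitem{KMZ} F. Kardo\v{s}, E. M\'a\v{c}ajov\'a, J. P. Zerafa: Disjoint odd circuits in a bridgeless cubic graph can be quelled by a single perfect matching, J. Combin. Theory Ser. B 160 (2023), 1--14; arXiv:2204.10021.

\bibitem{KKO} A. R. Karlin, N. Klein, S. Oveis Gharan: An improved approximation algorithm for TSP in the half integral case, Proc. 52nd ACM Symposium on Theory of Computing (2020), 28--39.

\bibitem{KL} A. Kompi\v{s}ov\'a, R. Luko\v{t}ka: Short cycle covers of graphs with at most 77\% vertices of degree two, Electronic J. Combin. 27 (2020), \#P4.31.

\bibitem{luk} R. Luko\v{t}ka: Short cycle covers of cubic graphs and intersecting $5$-circuits, SIAM J. Discrete Math. 34 (2020), 188--211; arXiv:1901.10718.

\bibitem{NW} C. St. J. A. Nash-Williams: Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961), 445--450.

\bibitem{oum} S. Oum: A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356.

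\bibitem{SZ} D. Song, X. Zhu: Bound on shortest cycle covers, arXiv:2412.20874.

\bibitem{steffen} E. Steffen: $1$-factor and cycle covers of cubic graphs, J. Graph Theory 78 (2015), 195--206.

\bibitem{tutte} W. T. Tutte: On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961), 221--230.

\bibitem{uly} N. Ulyanov: Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture, arXiv:2607.13225.

\end{thebibliography}

\end{document}
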